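\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ngo}{\mathfrak n}
\newcommand{\sg}{\mathfrak s}
\newcommand{\zg}{\mathfrak z}
\newcommand{\tg}{\mathfrak t}
\newcommand{\slg}{\mathfrak{sl}}
\newcommand{\Sl}{\mathrm{SL}}
\newcommand{\Gl}{\mathrm{GL}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Fl}{Fl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

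\title[Counting non Einstein nilradicals]{The number of parameters of two-step nilpotent Lie algebras which are not Einstein nilradicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Noncompact homogeneous Einstein spaces are governed by {\it Einstein nilradicals}, the nilpotent Lie algebras carrying a nilsoliton metric. We find all the types $(p,q)$ in which there is a curve of pairwise non-isomorphic $2$-step nilpotent Lie algebras which are not Einstein nilradicals. For all but finitely many types we compute the exact number of parameters on which such algebras depend. In dimension $n$ this number is $\frac{2}{27}n^3-\frac89n^2+O(n)$, whose leading term is that of the family of all Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Since the solution of Alekseevskii's conjecture \cite{BL}, homogeneous Einstein manifolds of negative scalar curvature are known to be solvmanifolds. The work of Heber \cite{H} and Lauret \cite{L1,L2} reduces their classification to that of {\it Einstein nilradicals}. These are the real nilpotent Lie algebras $\ngo$ with an inner product, called a {\it nilsoliton}, such that
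\begin{equation}\label{sol}
\Ric=cI+\Phi,\qquad c\in\RR,\quad \Phi\in\Der(\ngo).
\end{equation}

A $2$-step nilpotent Lie algebra $\ngo$ has {\it type} $(p,q)$ if $\dim[\ngo,\ngo]=p$ and $\dim\ngo=p+q$. Thus $1\le p\le D:=\frac12q(q-1)$. A generic algebra of a given type is an Einstein nilradical (see \cite{Eb,N1,J}), and it is natural to ask how many are not.

The first $2$-step examples came from graphs \cite{LW}. Will \cite{W} found the first curves, in type $(3,6)$ (written $(6,3)$ there). Nikolayevsky settled the types with $q\le5$ other than $(5,5)$ in \cite{N1}, and the types $(2,q)$ in \cite{N2}. Further curves of types $(2,q)$ and $(3,8)$ appear in \cite{LO}. Jablonski \cite{J} gave indecomposable examples for $2\le p\le\frac54q-8$, in families whose number of parameters grows linearly with $q$. Oscari \cite{O} gave indecomposable examples, finitely many in each type, for $q\ge21$ and $q-1\le p\le\frac12q^2-\frac52q+9$. He left open whether there are any for larger $p\le D-2$. Beyond the $2$-step case, Payne \cite{P} constructed graded curves in every dimension $\ge8$, and new $3$-step families are given in \cite{CCZ}.

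Our first aim is to locate all the curves. We prove in Theorem \ref{curves} that a curve of pairwise non-isomorphic non Einstein nilradicals of type $(p,q)$ exists if and only if
\begin{equation}\label{types}
q\ge6\ \text{ and }\ 3\le p\le D-3,\qquad\text{or}\qquad q\ge10\ \text{ and }\ p\in\{2,D-2\}.
\end{equation}
Oscari's question is answered in Corollary \ref{exist}.

Our second aim is to compute the number $\nu(p,q)$ of parameters on which these algebras depend. For fixed $q$, put $r=r(p)=\max\{1,\lfloor 2p/q\rfloor\}$ and
\begin{equation}\label{fg}
f(p)=(q-1-r)(p-r)-(q-1),\qquad
g(p)=\begin{cases}f(p)-1,&p<q,\\ f(p),&p\ge q.\end{cases}
\end{equation}
We prove in Theorem \ref{count} that, for $q\ge500$ and $3\le p\le D-3$,
\begin{equation}\label{formula}
\nu(p,q)=p(D-p)-(q^2-1)-\min\{g(p),g(D-p)\}.
\end{equation}
The other values of $p$ are settled for every $q$. For the finitely many remaining types, which have $6\le q<500$, we obtain \eqref{formula} only as a lower bound; it is not sharp in type $(3,6)$.

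It follows that the $2$-step non Einstein nilradicals of dimension $n$ depend on $\frac2{27}n^3-\frac89n^2+O(n)$ parameters (Corollary \ref{dimn}). No construction, of any nilpotency step, can improve the leading term, since by Neretin \cite{Ne} all $n$-dimensional Lie algebras depend on $\frac2{27}n^3+O(n^{8/3})$ parameters.

As in \cite{W}, the obstruction is an orbit which fails to be closed. Our examples are the general algebras in which $\rank\ad X\le r$ for some $X\notin[\ngo,\ngo]$, and their duals. The main work is to show that no other family is larger.

\section{Preliminaries}\label{pre}

Let $V=\CC^q$, $E=\Lambda^2V^*$, $G=\Sl(V)$ and $p'=D-p$. Let $\Gr$ be the Grassmannian of $p$-dimensional subspaces of $E$, which has dimension $pp'$. A real point $W\in\Gr$ defines the real Lie algebra $\ngo_W=\RR^q\oplus W_\RR^*$, with $[X,Y](\omega)=\omega(X,Y)$. Isomorphism classes of type $(p,q)$ correspond in this way to $\Gl_q(\RR)$-orbits. We denote by $\sg(W)$ the stabilizer of $W$ in $\slg(V)$.

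We call $W$ {\it polystable} if the $G$-orbit of its Pl\"ucker vector is closed, {\it stable} if moreover $\sg(W)=0$, and {\it semistable} if $0$ is not in the closure of that orbit. Let $N\subset\Gr$ be the closed set of non-stable points. The annihilator $W^\perp$ defines the {\it dual} algebra, of type $(p',q)$. Duality preserves the three notions of stability and, up to transposition, the stabilizer.

The real points for which $\ngo_W$ is not an Einstein nilradical form a semialgebraic set $\mathcal X$. We define $\nu(p,q)$ as the dimension of a semialgebraic set of representatives of the isomorphism classes in $\mathcal X$, and as $0$ if $\mathcal X$ is empty. Thus there is a curve precisely when $\nu(p,q)\ge1$. If $\mathcal X\neq\emptyset$ and $\mathcal X_d=\{W\in\mathcal X:\dim\sg(W)=d\}$, then
\begin{equation}\label{nu}
\nu(p,q)=\max_{\mathcal X_d\ne\emptyset}\,(\dim\mathcal X_d+d)-(q^2-1).
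\end{equation}

The next lemma is a reformulation of results in \cite{Eb,N1}.

\begin{lemma}\label{crit}
Let $W$ be a real point, $\ngo=\ngo_W$ and $\zg=[\ngo,\ngo]$.
\begin{itemize}
\item[(i)] $W$ is polystable if and only if, for some inner product, $\Ric$ is scalar on $\zg$ and on $\zg^\perp$. In that case $\ngo$ is an Einstein nilradical.
\item[(ii)] If $W$ is semistable, then $\ngo$ is an Einstein nilradical if and only if $W$ is polystable.
\item[(iii)] If $W\in N$ and all elements of $\sg(W)$ are nilpotent, then $\ngo$ and its dual are indecomposable and are not Einstein nilradicals.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J_1,\dots,J_p$ be the matrices of the bracket in orthonormal bases. Then $\Ric$ equals $-\frac12\sum J_aJ_a^t$ on $\zg^\perp$ and $\frac14[\tr J_aJ_b^t]$ on $\zg$. So the condition in (i) says that the $J_a$ are orthonormal up to a common factor and that the Pl\"ucker vector is minimal. Such an inner product exists if and only if the real orbit is closed \cite{RS}, or equivalently the complex one \cite{B}. In that case $\Ric$ is a combination of $I$ and the derivation $\Phi_0$ which is $1$ on $\zg^\perp$ and $2$ on $\zg$.

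Suppose that \eqref{sol} holds and that $W$ is not polystable. Write $\Phi=a\Phi_0+A$, where $A$ is a symmetric derivation which is traceless on $\zg^\perp$. By (i), $A\ne0$. Since $\tr(\Ric A)=0$ for every derivation $A$, we get $\tr A^2=-(c+2a)\tr(A|_\zg)$. Hence $\sg(W)$ contains a semisimple element with nonzero trace on $W$, and $W$ is not semistable. This proves (ii).

Under the hypothesis of (iii), the same argument shows that $W$ is polystable if $\ngo$ is an Einstein nilradical. Then $\sg(W)$ is reductive by Matsushima's theorem, hence zero, contrary to $W\in N$. A decomposition of $\ngo$ would give a nonzero semisimple element of $\sg(W)$. All this applies to $W^\perp$ as well.
\end{proof}

We shall use the generic stabilizers found by Elashvili; see also \cite{GT} and the table in \cite[Section 1]{J}.

\begin{theorem}\cite{El}\label{ela}
Let $q\ge5$ and $3\le p\le D-3$. For general $W\in\Gr$ one has $\sg(W)=0$, with the following exceptions.
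\begin{itemize}
\item[(i)] In types $(3,5)$ and $(7,5)$, $\sg(W)\cong\slg_2$ acts irreducibly on $V$, and also on $W$ if $p=3$.
\item[(ii)] In types $(3,6)$ and $(12,6)$, $\sg(W)$ is spanned by a semisimple element with eigenvalues $\pm1$ of multiplicity $3$. It acts trivially on $W$ if $p=3$.
\end{itemize}
\end{theorem}

For $p=2$, $W$ is a pencil of skew-symmetric forms. Over $\CC$ it is a direct sum of singular blocks of odd size and Jordan blocks of even size, each Jordan block having an eigenvalue in $\PP^1$. These data, modulo $\mathrm{PGL}_2$, determine its orbit (see \cite{N2}). A singular block of size $1$ is an abelian factor. Recall also that a {\it pre-Einstein derivation} is a real diagonalizable derivation $\phi$ with $\tr\phi\psi=\tr\psi$ for all $\psi\in\Der(\ngo)$.

\begin{theorem}\cite[Theorems 1, 7]{N1}, \cite[Theorem 1]{N2}\label{nik}
\
\begin{itemize}
\item[(i)] If $\phi$ is a pre-Einstein derivation of an Einstein nilradical, then some nilsoliton has $\Phi$ equal to a positive multiple of $\phi$.
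\item[(ii)] A direct sum is an Einstein nilradical if and only if its summands are.
\item[(iii)] Let $W$ be a real pencil with at least three distinct eigenvalues. If some Jordan block has size $\ge4$, then $\ngo_W$ is not an Einstein nilradical. If all Jordan blocks have size $2$ and their eigenvalues are distinct, then it is one.
\item[(iv)] The pencil formed by a singular block of size $5$ and two Jordan blocks of size $2$ with the same eigenvalue does not give an Einstein nilradical.
\end{itemize}
\end{theorem}

Part (iv) is case (B)(b) of \cite[Theorem 1]{N2}, with $S_1=2$, $S_2=7$ and $k_1=2$.

\section{A family of non Einstein nilradicals}\label{family}

In this section we assume
$$q\ge6,\qquad 3\le p\le D-q+1,\qquad (p,q)\ne(3,6),$$
and we put $r=r(p)$, $s=q-1-r$. If $p<q$, then $r=1$, $s=q-2$ and $p'-s\ge D-2q+3>q-1$. If $p\ge q$, then $r\ge2$, $p-r\ge q-2$, $s=\lceil2p'/q\rceil\ge2$ and $p'-s\ge q-3$. In both cases
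\begin{equation}\label{ineq}
s\ge2,\qquad s(p-r)\ge q-1,\qquad p'-s\ge3,\qquad r(p'-s)>q-1.
\end{equation}
Moreover $p-r\ge2$, and $p-r\ge3$ if $p\ge4$. Consider the closed set
$$\mathcal Y=\{W\in\Gr:\dim\iota_XW\le r\text{ for some }0\ne X\in V\}.$$

\begin{lemma}\label{dimY}
$\mathcal Y$ is contained in $N$, is irreducible of codimension $f(p)$, and its real points are Zariski dense. For general $W\in\mathcal Y$ there are only finitely many lines $\CC X$ as in the definition.
\end{lemma}

\begin{proof}
Let $X^*\in V^*$ satisfy $X^*(X)=1$. If $p\ge q$, give weight $q-1$ to $X^*$ and weight $-1$ to the annihilator $X^\perp$. Every nonzero Pl\"ucker coordinate of $W$ has weight at most $rq-2p\le0$. If $p<q$, then $\iota_XW\subset\CC\xi$ for some $0\neq\xi\in X^\perp$. Give weight $1$ to $X^*$, weight $-1$ to $\xi$, and weight $0$ to a complement of $\xi$ in $X^\perp$. Then $W$ lies in the sum of the weight spaces of weight $\le0$. In both cases $W$ is not stable.

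The pairs $(\CC X,W)$ with $\dim\iota_XW\le r$ form a bundle $\widetilde{\mathcal Y}$ over $\PP(V)$. Its fibre is a Schubert variety of codimension $s(p-r)$. So $\widetilde{\mathcal Y}$ is irreducible of dimension $pp'-f(p)$, with dense real points. It remains to prove that $\widetilde{\mathcal Y}\to\mathcal Y$ is generically finite.

Fix $X$ and put $\overline V=V/\CC X$. Given a complement to $\CC X$, a subspace $W$ with $\dim\iota_XW=r$ amounts to arbitrary data
\begin{equation}\label{data}
W_0=\ker(\iota_X|_W)\subset\Lambda^2\overline V^*,\quad U=\iota_XW\subset\overline V^*,\quad\varepsilon\in\Hom(U,\Lambda^2\overline V^*/W_0),
\end{equation}
with $\dim W_0=p-r$ and $\dim U=r$. Let $K\subset\overline V$ be the annihilator of $U$, of dimension $s$. The tangent space at $\CC X$ to the fibre over $W$ consists of the $Y\in\overline V$ with $\omega(Y,K)=0$ for all $\omega\in W_0$. For fixed $Y\ne0$, this imposes on a $(p-r)$-tuple of forms $s(p-r)$ independent linear conditions if $Y\notin K$, and $(s-1)(p-r)$ if $Y\in K$. By \eqref{ineq}, these numbers exceed $\dim\PP(\overline V)=q-2$ and $\dim\PP(K)=s-1$, respectively. Hence the tangent space vanishes for general $W_0$.
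\end{proof}

\begin{lemma}\label{nilp}
For general $W\in\mathcal Y$, all elements of $\sg(W)$ are nilpotent. If $p<q$, then $\sg(W)\ne0$.
\end{lemma}

\begin{proof}
If $p<q$ and $X,\xi$ are as above, the map $v\mapsto\xi(v)X$ annihilates $W$. This proves the second assertion. For the first, we must show that no nontrivial torus of $G$ fixes $W$. By Lemma \ref{dimY}, such a torus would fix $\CC X$.

{\it Case $p\ge4$.} The subspace $W_0$ in \eqref{data} has dimension $p-r\ge3$ and codimension $p'-s\ge3$, so Theorem \ref{ela} applies to it. We claim that no nonzero element of $\sg(W_0)$ preserves a general $U$. This is clear in exception (ii). In exception (i), each nonzero element of $\slg_2$ preserves finitely many subspaces of $\CC^5$. The subspaces so obtained form a set of dimension $\le2$ in a Grassmannian of dimension $\ge4$, and the claim follows.

Our torus therefore acts by scalars on $\overline V$, and $\varepsilon=0$ with respect to its invariant complement to $\CC X$. The complements depend on $q-1$ parameters, while $\varepsilon$ ranges over a space of dimension $r(p'-s)>q-1$. So this does not happen for general $\varepsilon$.

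{\it Case $p=3$.} Now $q\ge7$ and $U=\CC\xi$. Write $V=\CC X\oplus V_0\oplus\CC Y$, with $\ker\xi=\CC X\oplus V_0$. Then
$$W=\{\omega+\ell(\omega)X^*\wedge\xi+\xi\wedge L(\omega):\omega\in W_1\},$$
where the $3$-dimensional subspace $W_1\subset\Lambda^2V_0^*$, the functional $\ell\in W_1^*$ and the map $L\in H:=\Hom(W_1,V_0^*)$ are general. Our torus lies in the parabolic subgroup fixing $\CC X$ and $\CC\xi$. The unipotent radical of this subgroup fixes $(W_1,\ell)$ and translates $L$ by the maps
$$\omega\longmapsto\iota_v\omega+\ell(\omega)\eta,\qquad v\in V_0,\quad\eta\in V_0^*.$$
These form a subspace $B\subset H$ with $\dim H/B\ge q-2$. Let $T$ be the connected stabilizer of $(W_1,\ell)$ in the Levi factor. It suffices to show that $T$ is a torus acting on $H/B$ with finite kernel, for then the class of a general $L$ has finite stabilizer in $T$.

The Lie algebra of $T$ is spanned by the element with eigenvalues $1,0,-1$ on $X,V_0,Y$, which acts on $H$ by a nonzero scalar, and by a lift of the stabilizer $\tg_0$ of $\ker\ell$ in $\sg(W_1)$. By Theorem \ref{ela}, $\tg_0=0$ if $q\ge9$, and $\tg_0$ is the Lie algebra of a one-dimensional torus if $q=7,8$. If $q=7$, the weights of $\tg_0$ on $H$ have multiplicity at most $3<\dim H/B$. If $q=8$, there are two weights, each of multiplicity $9$ in $H$ and at most $6$ in $B$. In both cases $\tg_0$ has two different weights on $H/B$, and we are done.
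\end{proof}

\begin{proposition}\label{lower}
For a general real $W\in\mathcal Y$, the algebra $\ngo_W$ and its dual are indecomposable and are not Einstein nilradicals. They depend on at least $pp'-(q^2-1)-g(p)$ parameters, and this number is positive if $p\le D/2$.
\end{proposition}

\begin{proof}
Everything except positivity follows from Lemmas \ref{crit}, \ref{dimY}, \ref{nilp} and the count in \eqref{nu}. For $p<q$ the number is $p(D-q+2-p)-(q-1)^2$, which is concave in $p$. It equals $\frac12(q^2-5q-8)>0$ for $p=3$, $q\ge7$, it equals $3$ for $(p,q)=(4,6)$, and it equals $(q-1)(D-3q+4)>0$ for $p=q-1$.

For $q\le p\le D/2$ the number is $rs+p(p'-s)-q(q-1)$. If $q\ge7$, it is positive because $p'-s\ge D/2-(q-3)\ge q-1$. In types $(6,6)$ and $(7,6)$ it equals $12$ and $11$.
\end{proof}

\section{The types which contain a curve}\label{sec-curves}

To handle the duals of pencils in odd dimension we need to add one generator.

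\begin{lemma}\label{cone}
Let $V=V_1\oplus\CC X$ be a real decomposition, and let $0\ne W_1\subsetneq\Lambda^2V_1^*$ be real and semistable. Put $W=W_1\oplus(V_1^*\wedge X^*)$. Then $\ngo_W$ is an Einstein nilradical if and only if $W_1$ is polystable.
\end{lemma}

\begin{proof}
Working over $\RR$, we have $\ngo_W=V_1\oplus\RR X\oplus\zg_1\oplus\zg_2$, with $\zg_1=[V_1,V_1]$ and $\zg_2=[V_1,X]$. Put $n=\dim V_1$, $\delta=2\dim W_1/n<n-1$, and
$$u=\frac n\Delta,\qquad v=\frac{1+\delta}\Delta,\qquad\Delta=(1+2\delta)n+2+2\delta.$$
Let $\phi$ act on the four summands by $1-\delta u-v$, $1-nv$, $1+u$ and $1+v$. These numbers are distinct. Since $(1+2\delta)u+2v=1=\delta u+(n+2)v$, the map $\phi$ is a derivation.

Let $\psi$ be a derivation commuting with $\phi$, with trace $a$ on $V_1$ and $b$ on $\RR X$. Its trace on $\zg_2$ is $a+nb$. Its trace on $\zg_1$ is $\delta a$, because $W_1$ is semistable. Hence $\tr(\phi-I)\psi=0$. The same holds trivially for the other eigenvectors of $\ad\phi$ in $\Der(\ngo_W)$, so $\phi$ is pre-Einstein.

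If $\ngo_W$ is an Einstein nilradical, Theorem \ref{nik}(i) gives an inner product for which the four summands are orthogonal and $\Ric$ is scalar on each. The condition on $\zg_2$ says that $\ad X:V_1\to\zg_2$ is conformal, so these brackets contribute a scalar to $\Ric|_{V_1}$. The Ricci operator of $V_1\oplus\zg_1$ is then scalar on both summands, and $W_1$ is polystable by Lemma \ref{crit}(i).

Conversely, let $W_1$ be polystable. Choose an inner product on $V_1\oplus\zg_1$ whose Ricci operator is $-\delta u$ on $V_1$ and $u$ on $\zg_1$. Extend it orthogonally, with $\|X\|=1$ and $\|[X,Y]\|^2=2v\|Y\|^2$ for $Y\in V_1$. Then $\Ric=\phi-I$.
\end{proof}

The case $p=2$ of the next result is implicit in \cite{N2}; see also \cite{LO}.

\begin{proposition}\label{pencils}
Let $q\ge6$ and $m=\lfloor q/2\rfloor$. Then $\nu(2,q)=\nu(D-2,q)=\max\{0,m-4\}$. If $q\ge8$, both types contain non Einstein nilradicals.
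\end{proposition}

\begin{proof}
Pencils with $j$ distinct eigenvalues depend on at most $\max\{0,j-3\}$ parameters, and $j\le m$. So we may assume $m\ge4$. Consider the real pencils on $\RR^{2m}$ without singular blocks and with $j\ge m-1$. The Pfaffian of such a pencil is a binary form of degree $m$ whose roots have multiplicity $\le2\le m/2$. This form is semistable, and hence so is the pencil. By Theorem \ref{nik}(iii) and Lemma \ref{crit}(ii), the pencil is polystable if $j=m$, and is not polystable if it has a Jordan block of size $4$. Pencils of the second kind depend on $m-4$ parameters.

If $q=2m$, Lemma \ref{crit}(ii) shows that the first kind and their duals give Einstein nilradicals, while the second kind and their duals do not. If $q=2m+1$, we add a singular block of size $1$ and reach the same conclusion, by Theorem \ref{nik}(ii) for the pencils and by Lemma \ref{cone} for their duals. All pencils with $j=m$ have been accounted for, so the proof is complete.
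\end{proof}

\begin{theorem}\label{curves}
There is a curve of pairwise non-isomorphic $2$-step nilpotent Lie algebras of type $(p,q)$, none of which is an Einstein nilradical, if and only if \eqref{types} holds. The algebras can be chosen indecomposable, except when $(p,q)=(2,11)$.
\end{theorem}

\begin{proof}
If $p\in\{1,D-1,D\}$, or if $q\le5$ and $(p,q)\ne(5,5)$, there are only finitely many isomorphism classes \cite{GT}. In type $(5,5)$ the general point is stable, by \cite[Theorem 4]{N1} and Theorem \ref{ela}, so the quotient $\Gr/\!\!/G$ is a curve. The null cone and each fibre of the quotient map contain finitely many orbits \cite{GT}. Hence $N$ contains finitely many orbits, and $\nu(5,5)=0$. Together with Proposition \ref{pencils}, this shows that \eqref{types} is necessary, and that it is sufficient when $p\in\{2,D-2\}$.

For $q\ge6$ and $3\le p\le D-3$, Proposition \ref{lower} gives indecomposable curves, except in types $(3,6)$ and $(12,6)$. There we use Will's curve $\tilde\mu_t$, $t>1$, and its dual. It is shown in \cite[Section 4]{W} that the $\tilde\mu_t$ are semistable and not polystable, so Lemma \ref{crit}(ii) applies to the duals too. The Pfaffian $x(tx^2-(t^3+1)yz)$ of $\tilde\mu_t$ is not a product of linear forms over $\CC$, so $\tilde\mu_t$ is indecomposable. Any algebra with $p>\binom{q-1}2$ is indecomposable, which covers the types $(12,6)$ and $(D-2,q)$.

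Finally, a decomposable algebra of type $(2,q)$ has an abelian factor or is a sum of two Heisenberg algebras. So the pencils used above are indecomposable for $q$ even. For $q$ odd, add a singular block of size $3$ to those of dimension $q-3$ and apply Theorem \ref{nik}(iii). This gives indecomposable examples for $q\ge11$, and a curve of them for $q\ge13$. For $q=11$, an indecomposable pencil with at least four distinct eigenvalues has exactly four Jordan blocks, all of size $2$, and so gives an Einstein nilradical.
\end{proof}

\begin{corollary}\label{exist}
For $q\ge8$, there is an indecomposable non Einstein nilradical of type $(p,q)$ if and only if $2\le p\le D-2$.
\end{corollary}

\begin{proof}
Examples were given in the last two proofs, except in type $(2,9)$, for which see Theorem \ref{nik}(iv). All algebras with $p\in\{1,D-1,D\}$ are Einstein nilradicals (see \cite[Section 1]{N2}).
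\end{proof}

\section{The codimension of the non-stable locus}\label{locus}

We begin with a combinatorial form of the usual stratification argument (cf. \cite{K}). An {\it edge} is a two-element subset of $\{1,\dots,q\}$. A vector $\lambda\in\RR^q$ gives the edge $e=\{i,j\}$ the weight $w(e)=\lambda_i+\lambda_j$. For a function $x$ from the edges to $[0,1]$, put
$$d_i=\sum_{e\ni i}x_e,\qquad m_t=\sum_{w(e)=t}x_e,\qquad l_t=\sum_{w(e)=t}(1-x_e).$$
We call $(\lambda,x)$ {\it admissible} if $\lambda$ is not constant, the $m_t$ are integers with sum $p$, and $d_i\le d_j$ whenever $\lambda_i\ge\lambda_j$. For such a pair we define
$$\Inv=\sum_{t<u}m_tl_u,\qquad\Fl=\#\{(i,j):\lambda_i>\lambda_j\},\qquad\chi=\Inv-\Fl.$$
Adding a constant to $\lambda$ changes none of these. The mean of the $d_i$ is $\delta:=2p/q$, and Chebyshev's sum inequality gives
\begin{equation}\label{cheb}
\sum d_i\psi(\lambda_i)\le\delta\sum\psi(\lambda_i)\qquad\text{for every nondecreasing }\psi.
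\end{equation}

\begin{lemma}\label{strata}
$\codim N$ is at least the minimum of $\chi$ over all admissible pairs.
\end{lemma}

\begin{proof}
Let $W\in N$. A basis of $V$ indexes the Pl\"ucker coordinates by sets of $p$ edges, that is, by graphs. Let $\Pi$ be the convex hull of the degree vectors of the graphs whose coordinate is nonzero. By the Hilbert--Mumford criterion, for some basis the point $\boldsymbol\delta=(\delta,\dots,\delta)$ is not interior to $\Pi$ in the hyperplane $\sum d_i=2p$.

Let $d$ be the point of $\Pi$ nearest to $\boldsymbol\delta$. If $d\ne\boldsymbol\delta$, put $\lambda=\boldsymbol\delta-d$. Otherwise, let $\lambda$ be a nonconstant supporting functional at $d$. In both cases $\langle\lambda,\cdot\rangle$ attains its maximum on $\Pi$ at $d$. So $d$ is the degree vector of a convex combination $x$ of graphs of maximal weight.

The coordinates of maximal weight are those of the graded space of $W$ for the filtration $E_{\le t}$. So each of these graphs has exactly $\dim(W\cap E_{\le t})-\dim(W\cap E_{<t})$ edges of weight $t$. This number is therefore $m_t$, and $(\lambda,x)$ is admissible. The subspaces with these graded dimensions form a set of codimension $\Inv$ in $\Gr$, invariant under a parabolic subgroup of codimension $\Fl$ in $G$. Its $G$-saturation has codimension at least $\chi$, and only finitely many such saturations occur.
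\end{proof}

For the rest of this section let $q\ge500$ and $3\le p\le D/2$, and fix an admissible pair. Put $\Theta=pp'/q$. Since $q-r<2p'/q+2$ and $2p'/q\ge(q-1)/2$, we have
\begin{equation}\label{theta}
f(p)+2q-3\le(q-r)p\le2.02\,\Theta.
\end{equation}
Let $n$ be the largest number of equal entries of $\lambda$, and let $k=q-n$. We normalize $\lambda$ so that $n$ entries are zero, $a$ are positive and $b$ are negative. Let $m_\pm$ and $l_\pm$ be the sums of the $m_t$ and of the $l_t$ over $\pm t>0$.

\begin{lemma}\label{dominant}
If $k\le q/4$, then $l_0\ge p'(1-4k/q)$ and
$$\Inv\ge\Theta\max\{2a,k\}(1-4k/q).$$
\end{lemma}

\begin{proof}
At most $k(q-1)\le4kp'/q$ edges meet the $k$ nonzero vertices. This gives the bound on $l_0$. By \eqref{cheb}, the degrees of the positive vertices add up to at most $a\delta$, and those of the negative vertices to at least $b\delta$. Hence
\begin{gather*}
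p-m_+\ge p-a\delta\ge p(1-2k/q),\qquad 2m_-\ge(b-a)\delta,\\
l_+\ge a(n-\delta)=a(2p'/q+1-k)\ge(2ap'/q)(1-2k/q).
\end{gather*}
Now use $\Inv\ge(p-m_+)l_++m_-l_0$ and $2a+\max\{0,b-a\}=\max\{2a,k\}$.
\end{proof}

\begin{lemma}\label{small-k}
If $k\le2$, then $\chi\ge\min\{f(p),f(p')\}$.
\end{lemma}

\begin{proof}
With $\sigma=\lceil\delta\rceil$ we have $f(p')=\sigma(p'-q+1+\sigma)-(q-1)$. If $(a,b)=(1,0)$, then $m_+\le r$ and
$$\chi=(q-1-m_+)(p-m_+)-(q-1)\ge f(p).$$
If $(a,b)=(0,1)$, then $m_-\ge\sigma$ and
$$\chi=m_-(p'-q+1+m_-)-(q-1)\ge f(p').$$

Let $k=2$, so that $\Fl\le2q-3$. By \eqref{theta} we are done whenever $\Inv\ge2.02\,\Theta$. Lemma \ref{dominant} gives this for $(a,b)=(2,0)$.

Let $(a,b)=(0,2)$. The edge joining the negative vertices is the only one of least weight, so $x$ takes on it a value $z\in\{0,1\}$. We have $m_-+z\ge2\delta$. If $m_-=z=1$, then $\sigma=1$, $\Inv=p'$ and $\chi\ge p'-2q+3=f(p')$. Otherwise $m_-\ge\frac43\delta$, and $\Inv\ge m_-l_0\ge\frac83\Theta(1-8/q)\ge2.02\,\Theta$.

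Let $(a,b)=(1,1)$, with $\lambda_1>0>\lambda_q$, and put $u=m_{\lambda_1}$, $v=m_{\lambda_q}$. Then $d_1=u+x_{\{1,q\}}\le\delta\le v+x_{\{1,q\}}=d_q$, and
$$\chi\ge(n-u)(p-u)+v(p'-2n)-(2n+1).$$
If $v=0$, then $u=0$, $\delta\le1$, and the right side equals $f(p)$. If $v\ge1$, then $u\le r$ and $p\le q(v+1)/2\le qv$. Therefore
$$\chi\ge f(p)+v(p'-2n)-p-n\ge f(p)+v(p'-4q)\ge f(p).\qedhere$$
\end{proof}

\begin{lemma}\label{small-p}
If $k\ge3$ and $p\le75$, then $\chi\ge f(p)$.
\end{lemma}

\begin{proof}
Here $f(p)<(p-2)q$. List the weights as $t_1,\dots,t_p$, with $t$ repeated $m_t$ times. Let $R(t)$ be the number of edges of weight $>t$. Then
\begin{equation}\label{invR}
\Inv=\sum_iR(t_i)-\#\{(i,j):t_i<t_j\}.
\end{equation}
Let $Z$ be the value of $\lambda$ at a uniformly random vertex. A tilde will denote an independent copy. We have
\begin{equation}\label{prob}
q^2\Pr(Z+\tilde Z>t)=2R(t)+\#\{i:2\lambda_i>t\},\qquad q^2\Pr(Z\ne\tilde Z)=2\Fl.
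\end{equation}

For each $i\le p$, choose an edge $e$ of weight $t_i$ with probability $x_e/m_{t_i}$, and read $\lambda$ at its two ends in random order. Averaged over $i$, the first value has the law which gives mass $d_j/2p$ to $\lambda_j$. By \eqref{cheb}, this law is stochastically dominated by that of $Z$. So some Markov kernel which never decreases a value transforms it into the law of $Z$. Apply this kernel to both ends. We obtain variables $Z_i,Z_i'$ with the same law such that $Z_i+Z_i'\ge t_i$, and the average of the laws of the $Z_i$ is the law of $Z$.

Put $T_{ij}^h=\Pr(Z_i+\tilde Z_j>t_h)$, which is symmetric in $i,j$. We have
\begin{itemize}
\item[(a)] $T_{ij}^h\ge\Pr(\tilde Z_j>Z_i)$ if $t_i\ge t_h$;
\item[(b)] $T_{ij}^h\ge\frac12$ if $t_i+t_j>2t_h$.
\end{itemize}
For (a), note that $\tilde Z_j>Z_i'$ implies $Z_i+\tilde Z_j>t_i$. For (b), note that $Z_i+\tilde Z_j$ and $Z_i'+\tilde Z_j'$ have the same law and that their sum exceeds $2t_h$.

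Suppose first that all the $t_i$ equal $t$. Put $R=R(t)$ and $a_t=\#\{i:2\lambda_i>t\}$. Averaging (a) and using \eqref{prob}, we get $2R+a_t\ge\Fl$. Hence $\chi=pR-\Fl\ge(p-2)(R-a_t)$. Since $k\ge3$, we have $\Fl\ge3(q-3)$, so $R-a_t\ge q$ if $a_t\le q/10$. If $a_t>q/10$, the same bound follows from $R\ge\binom{a_t}2$. Thus $\chi\ge(p-2)q$.

Suppose now that the least of the $t_i$ has multiplicity $\mu<p$. We have
$$p^2\sum_h\Pr(Z+\tilde Z>t_h)=\sum_{i,j,h}T_{ij}^h.$$
By (a), $T_{ij}^i+T_{ij}^j\ge\Pr(Z_i\ne\tilde Z_j)$, and so $T_{ii}^i\ge\Pr(Z_i\ne\tilde Z_i)-\frac12$. The terms with $h\in\{i,j\}$ therefore contribute at least $p^2\Pr(Z\ne\tilde Z)-p/2$. Among the other terms, (b) applies whenever $t_h$ is least and $t_i,t_j$ are not both least. There are $\mu(p-\mu)(p+\mu-2)\ge(p-1)^2$ such terms. By \eqref{invR} and \eqref{prob},
$$\chi\ge\frac{q^2(p^2-3p+1)}{4p^2}-\frac{pq}2-\frac{p^2}2\ge q\Big(125\Big(1-\frac3p+\frac1{p^2}\Big)-0.575\,p\Big).$$
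The last expression is concave in $p$, and is at least $pq$ for $p=3$ and for $p=75$. Hence $\chi\ge pq$.
\end{proof}

\begin{lemma}\label{large-p}
If $k\ge3$ and $p\ge76$, then $\chi\ge f(p)$.
\end{lemma}

\begin{proof}
By \eqref{theta} it suffices to show that $\chi\ge2.02\,\Theta$. Note that $pp'\ge76(D-76)\ge\frac{75}2q^2$. If $k\le0.23\,q$, then $\Fl\le kq\le\frac2{75}k\Theta$, and Lemma \ref{dominant} gives $\chi\ge\Theta k(\frac{73}{75}-\frac{4k}q)$. This is concave in $k$, and exceeds $2.02\,\Theta$ at $k=3$ and at $k=0.23\,q$.

Let $k>0.23\,q$, and put $y=1-(n/q)^2>0.4$. Then $\Fl\le q^2y/2\le pp'y/75$. Take independent random edges $e,e'$ with laws $x/p$ and $(1-x)/p'$, and put
$$A(t)=\Pr(w(e)<t),\qquad B(t)=\Pr(w(e')>t).$$
We claim that, for every $t$,
\begin{equation}\label{AB}
2A(t)+4B(t)\ge y_1:=(1-2/q)y.
\end{equation}

Define $S(\{i,j\})=\sgn(\lambda_i-t/2)+\sgn(\lambda_j-t/2)$. Where $S\neq0$, it has the sign of $w-t$. The uniform law on edges is the mixture of the laws of $e$ and $e'$, with coefficients $\alpha=p/D\le\frac12$ and $1-\alpha$. Let $\overline S$ and $\overline{|S|}$ denote uniform means. By \eqref{cheb},
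$$-2A(t)\le\EE S(e)\le\overline S\le\EE S(e').$$
Since $|S|\le2$, it follows that $\EE|S(e)|\le\overline S+4A(t)$ and $\EE|S(e')|\le-\overline S+4B(t)$. Therefore
$$\overline{|S|}\le-(1-2\alpha)\overline S+4\alpha A(t)+4B(t)\le2A(t)+4B(t).$$
On the other hand, let $n_+$, $n_-$ and $n_0\le n$ be the numbers of entries of $\lambda$ above, below and equal to $t/2$. Then
$$D\,\overline{|S|}=n_+(n_+-1)+n_-(n_--1)+n_0(n_++n_-)\ge\tfrac12(q-n_0)(q+n_0-2)\ge\tfrac12q^2y_1.$$
This proves \eqref{AB}. Comparing a left Riemann sum with an integral, we obtain
$$\frac{\Inv}{pp'}=\sum_t\Pr(w(e)=t)B(t)\ge\int_0^{y_1/2}\frac{y_1-2u}4\,du=\frac{y_1^2}{16}\ge0.062\,y^2.$$
Thus $\chi\ge pp'y(0.062\,y-\frac1{75})\ge0.0045\,pp'\ge2.02\,\Theta$.
\end{proof}

The lemmas of this section together give the following.

\begin{proposition}\label{codim}
If $q\ge500$ and $3\le p\le D/2$, then $\codim N\ge\min\{f(p),f(p')\}$.
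\end{proposition}

\section{The number of parameters}\label{sec-count}

In view of \eqref{nu}, we still have to control the points with large stabilizer. We compare fixed point sets with conjugacy classes, a standard method in the study of generic stabilizers (see e.g. \cite{GL}).

\begin{lemma}\label{inertia}
If $q\ge500$ and $3\le p\le D/2$, then
$$\mathcal I=\{(W,A):W\in\Gr,\ 0\ne A\in\sg(W)\}$$
has dimension at most $pp'-g(p)$.
\end{lemma}

\begin{proof}
Divide $\slg(V)\smallsetminus\{0\}$ into finitely many classes $C$ of matrices with the same Jordan type, the eigenvalues being allowed to vary. It suffices to prove that $\codim\Gr^A-\dim C\ge g(p)$ for each $A\in C$, where $\Gr^A$ is the set of $A$-invariant subspaces.

Let $D_{t,j}$ be the number of Jordan blocks of $A$ on $E$ with eigenvalue $t$ and size $\ge j$. Define $m_{t,j}$ likewise for an invariant subspace. The invariant subspaces with given $m_{t,j}$ are the images of the embeddings in $E$ of a fixed $\CC[A]$-module $M$. They form a set of dimension
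\begin{equation}\label{fixed}
\dim\Hom_A(M,E)-\dim\Hom_A(M,M)=\sum m_{t,j}(D_{t,j}-m_{t,j}).
\end{equation}
Let $k$ and $\rho$ be the minima over $t\in\CC$ of the rank of $A-t$ on $V$ and on $E$, respectively. All $D_{t,j}$ are at most $D-\rho$. By the concavity of $u(1-u)$, the number \eqref{fixed} is at most $(D-\rho)pp'/D$. So $\codim\Gr^A\ge\beta\rho$, where $\beta=pp'/D\ge2.99$. By \eqref{theta}, $f(p)\le1.01\beta q-2q+3$. It is therefore enough to have
\begin{equation}\label{enough}
\rho\ge1.01\,q\qquad\text{and}\qquad2.99\,\rho-\dim C\ge1.03\,q.
\end{equation}
Let $z$ be the dimension of the centralizer of $A$ in $\mathfrak{gl}(V)$. Then $(q-k)^2\le z\le q(q-k)$ and $\dim C\le q^2-z+k$.

{\it Case $2\le k\le q/10$.} Here $\dim C\le2kq$. Subtract a scalar so that $A$ has on $V^*$ a kernel $K$ of dimension $q-k$ and an image $K'$ of dimension $k$. The image of $A$ on $E$ contains $K\wedge K'$, whose dimension is at least $k(q-k)-\binom{k+1}2\ge0.849\,kq$. For $t\ne0$, the map $A-t$ is injective on $\Lambda^2K$, which has dimension $\ge kq$. So $\rho\ge0.849\,kq$, and \eqref{enough} holds.

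{\it Case $k>q/10$.} The tensor product of Jordan blocks of sizes $a$ and $b$ has $\min\{a,b\}$ blocks, and the exterior square of a block of size $a$ has $\lfloor a/2\rfloor$. Let $n_{\theta,j}$ be the number of blocks of $A$ on $V^*$ with eigenvalue $\theta$ and size $\ge j$. Then the kernel of $A-t$ on $E$ has dimension at most
$$\tfrac12\sum n_{\theta,j}n_{t-\theta,j}\le\tfrac12\sum n_{\theta,j}^2=z/2.$$
So $\rho\ge\frac12(q^2-z-q)$. Since $q^2-z>q^2/10$, we get \eqref{enough} again.

{\it Case $k=1$.} Put $h=q-1$ if $A$ is semisimple and $h=q-2$ if it is nilpotent. Then $\dim C=q+h$, and the nonzero $D_{t,j}$ are $D-h$ and $h$. By \eqref{fixed}, for some integer $u\ge0$,
$$\codim\Gr^A-\dim C=(p-1)h-q+u(p'-p-2h+2u).$$
If $p'-p\ge2h$, this is at least $(p-1)(q-2)-q$, which equals $g(p)$ for $p<q$ and exceeds it for $p\ge q$. If $p'-p<2h$, then $p\ge q^2/5$ and $p'\le D/2+q$. The right side is then at least $p(q-2)-q^2\ge p(q-7)$, while $f(p)\le0.51\,pq$ by \eqref{theta}.
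\end{proof}

\begin{theorem}\label{count}
Let $q\ge6$ and $3\le p\le D-3$. The indecomposable non Einstein nilradicals of type $(p,q)$ depend on at least
$$p(D-p)-(q^2-1)-\min\{g(p),g(D-p)\}$$
parameters. If $q\ge500$, this number equals $\nu(p,q)$, and the non Einstein nilradicals have codimension exactly $\min\{f(p),f(D-p)\}$ in the real Grassmannian.
\end{theorem}

\begin{proof}
The sets $N$ and $\mathcal I$, and the conclusion of Proposition \ref{lower}, are invariant under duality. So we may assume $p\le D/2$, provided we use no other information on $\mathcal X$ than $\mathcal X\subset N$. Then $g(p')=f(p')$. In type $(3,6)$ the bound is $-1$, and we discard this case.

A direct computation gives
$$f(p')-f(p)=\begin{cases}(q-1)(q/2-p),&p\le q/2,\\ q(q-2-p)+4,&q/2<p<q.\end{cases}$$
So for $p\le q-2$ both minima are attained at $p$. For $p\ge q-1$, Section \ref{family} applies to $p$ and to $p'$. In either case, Lemma \ref{dimY} and Proposition \ref{lower} give the lower bound for the number of parameters and the upper bound for the codimension.

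Let $q\ge500$. Since $\mathcal X\subset N$ by Lemma \ref{crit}(i), Proposition \ref{codim} gives the exact codimension. In particular $\dim\mathcal X_0\le pp'-\min\{g(p),g(p')\}$. For $d\ge1$, Lemma \ref{inertia} gives $\dim\mathcal X_d+d\le\dim\mathcal I\le pp'-g(p)$. The result follows from \eqref{nu}.
\end{proof}

\begin{corollary}\label{dimn}
The $n$-dimensional $2$-step nilpotent Lie algebras which are not Einstein nilradicals depend on
$$\tfrac2{27}n^3-\tfrac89n^2+O(n)$$
parameters, and so do the indecomposable ones among them.
\end{corollary}

\begin{proof}
We maximize $\nu(p,q)$ subject to $p+q=n$. The types with $p\le2$ or $p\ge D-2$ contribute at most $n$. For the others $q\ge\sqrt n$, so for large $n$ Theorem \ref{count} gives $\nu(p,q)=\frac12pq^2+O(n^2)$. The maximum is thus attained at $p=n/3+h$ with $h=O(\sqrt n)$. In that range $\min\{g(p),g(p')\}=g(p)=pq+O(n)$, and
\begin{align*}
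\nu(p,q)&=\tfrac12pq^2-\tfrac32pq-p^2-q^2+O(n)\\
&=\tfrac2{27}n^3-\tfrac89n^2-\tfrac12(n-h)h^2+O(n|h|+n).
\end{align*}
This is largest for some $h=O(1)$, and the corollary follows.
\end{proof}

\end{document}
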